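# Drinfeld–Sokolov hierarchies without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sole, Kac and Valeri constructed an integrable bi-Hamiltonian hierarchy for the classical affine W-algebra $\mathcal W(\mathfrak g,f)$ when $f+zs$ is semisimple. With Jibladze, they later covered every nilpotent class except seven, in $G_2$, $F_4$ and $E_8$. We show that every Drinfeld–Sokolov pencil, for any $f$ and any $s\neq0$, has an integrable Lenard–Magri hierarchy with local algebraic densities. For homogeneous $s$ we classify the hierarchies with polynomial densities: they exist exactly when $f+s$ is not nilpotent. In particular, there are none for the seven classes. Finally, with a different second bracket, we construct a polynomial integrable bi-Hamiltonian hierarchy for each of the seven.

## 1. Introduction

### 1.1. Setting

We work over $\mathbb C$ and follow [DSKV1]. Let $\mathfrak g$ be a simple Lie algebra with invariant form $(a|b)=c_0\operatorname{tr}(\operatorname{ad}a\operatorname{ad}b)$, $c_0\ne0$. Let $(e,2x,f)$ be an $\mathfrak{sl}_2$-triple, and let $\mathfrak g=\bigoplus_{i\in\frac12\mathbb Z}\mathfrak g_i$ be the $\operatorname{ad}x$-grading. The *depth* $d$ is the largest $i$ with $\mathfrak g_i\neq0$.

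Let $\mathfrak l\subset\mathfrak g_{1/2}$ be isotropic for $\omega(a,b)=(f|[a,b])$, and put
$$\mathfrak m=\mathfrak l\oplus\mathfrak g_{\ge1},\qquad \mathfrak n=\mathfrak l^{\perp\omega}\oplus\mathfrak g_{\ge1}.$$
Call $s\in\mathfrak g$ *admissible* if $s\neq0$ and $[s,\mathfrak n]=0$ for some choice of $\mathfrak l$. Since $e\in\mathfrak n$, this implies $s\in\mathfrak g^e\subset\mathfrak g_{\geq0}$. Every nonzero element of $\mathfrak g_d$ is admissible.

The W-algebra is an algebra of differential polynomials
$$\mathcal W=\mathbb C[w_j^{(n)}\mid 1\le j\le r,\ n\ge0],\qquad r=\dim\mathfrak g^e.$$
An admissible $s$ defines a pencil $H-zK$ of Poisson vertex algebra (PVA) structures on $\mathcal W$, the *Drinfeld–Sokolov pencil*. Here $H$ and $K$ are $r\times r$ matrix differential operators, and $H$ does not depend on $s$.

Let $\Bbbk$ be an algebraic closure of the fraction field of $\mathcal W$. The derivations $\partial$ and $\partial_{j,n}=\partial/\partial w_j^{(n)}$ extend uniquely to $\Bbbk$. Each element of $\Bbbk$ is killed by almost all $\partial_{j,n}$, and $\partial=\sum w_j^{(n+1)}\partial_{j,n}$.

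An *étale extension* of $\mathcal W$ will mean a ring $R=\mathcal W[\Delta^{-1}][\theta]\subset\Bbbk$, where $0\ne\Delta\in\mathcal W$ and the minimal polynomial of $\theta$ has coefficients, and invertible discriminant, in $\mathcal W[\Delta^{-1}]$. Such a ring is stable under all $\partial_{j,n}$. It is therefore an algebra of differential functions in the sense of [BDSK], and the pencil extends to it. By the primitive element theorem, every finite subset of $\Bbbk$ lies in an étale extension.

A *chain* over $R$ is a sequence $\xi_n\in R^r$ with
$$H\xi_n=K\xi_{n+1}\qquad(n\ge0).$$
A *Lenard–Magri hierarchy* over $R$ is a sequence $\int g_n\in R/\partial R$ whose gradients $\xi_n=\delta g_n/\delta w$ form a chain with $K\xi_0=0$, and whose flows
$$dw/dt_n=H\xi_n=K\xi_{n+1}$$
are linearly independent. By Magri's lemma [Mag, BDSK], functionals whose gradients form a chain are in involution for both brackets. So this is an integrable hierarchy of bi-Hamiltonian PDEs. We call it *polynomial* if $R=\mathcal W$.

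### 1.2. Previous results

Drinfeld and Sokolov [DS] treated principal $f$. The main theorem of [DSKV1] gives a polynomial Lenard–Magri hierarchy when $s$ is homogeneous and $f+zs$ is semisimple. Lax-type Hamiltonian hierarchies for all $f$ in classical $\mathfrak g$ were constructed in [DSKV2].

The best general result I know is due to De Sole, Jibladze, Kac and Valeri [DSJKV1, DSJKV2]. They replace semisimplicity by the existence of an "integrable triple", which requires $s$ homogeneous and $f+s$ not nilpotent. This gives a bi-Hamiltonian hierarchy for every $f$ except
$$\tilde A_1\text{ in }G_2;\qquad \tilde A_2+A_1\text{ in }F_4;\qquad 4A_1,\ 2A_2+2A_1,\ 2A_3,\ A_4+A_3,\ A_7\text{ in }E_8.\tag{$*$}$$
These seven cases are left open there and in the survey [DSKV4].

### 1.3. New results

**Theorem A.** *For every simple $\mathfrak g$, every nonzero nilpotent $f$ and every admissible $s$, the Drinfeld–Sokolov pencil has a Lenard–Magri hierarchy over some étale extension of $\mathcal W$.*

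Thus $s$ need not be homogeneous, and $f+zs$ may be nilpotent. One localization and one algebraic element suffice for the whole hierarchy, as for the Harry Dym hierarchy, whose densities involve $u^{\pm1/2}$.

The next theorem says when an extension is necessary. Put $\Lambda=f+zs$, and let $\mathfrak h\subset\mathfrak g((z^{-1}))$ be the generalized kernel of $\operatorname{ad}\Lambda$.

**Theorem B.** *Let $s$ be admissible.*

1. *If $\Lambda$ is nilpotent, every chain over $\mathcal W$ is zero. It is not assumed that $K\xi_0=0$ or that the $\xi_n$ are gradients.*
2. *If $s$ is homogeneous, the kernel of $H-zK$ on $\mathcal W((z^{-1}))^r$ consists of gradients and is isomorphic to the center $Z(\mathfrak h)$. A polynomial Lenard–Magri hierarchy exists if and only if $f+s$ is not nilpotent.*

The construction used in (2) is that of [DS, DSKV1, DSJKV1]. What is new is that it gives all solutions, together with the obstruction (1).

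**Corollary.** *$\mathcal W(\mathfrak g,f)$ has a polynomial Lenard–Magri hierarchy for some homogeneous admissible $s$ if and only if $f$ is not in $(*)$.*

A polynomial hierarchy can still be obtained in these cases by changing the second bracket.

**Theorem C.** *Suppose $\mathfrak g^\natural=\mathfrak g^e\cap\mathfrak g^f$ is not abelian, as holds for all classes in $(*)$. Then $\mathcal W$ has a local polynomial PVA structure $K'$, compatible with $H$ and not proportional to it, and an integrable hierarchy of nonlinear polynomial PDEs that are bi-Hamiltonian for $(H,K')$.*

*Together with [DSJKV1], this shows that every $\mathcal W(\mathfrak g,f)$ admits an integrable hierarchy of polynomial bi-Hamiltonian PDEs.*

The equations of Theorem C are triangular and much more elementary than those of Theorem A.

The proofs of Theorems A and B use no classification. The Corollary uses the computer-assisted classification of quasi-cyclic elements in [DSJKV1, DSJKV2].

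## 2. The pencil and the Lax operator

We recall the following from [DSKV1]. The affine PVA $\mathcal V(\mathfrak g)$ has bracket
$$\{a_\lambda b\}_z=[a,b]+(a|b)\lambda+z(s|[a,b]).$$
Let $\mathfrak p$ be a graded complement to $\mathfrak m$, with basis $\{q_i\}$. Define the differential homomorphism $\rho:\mathcal V(\mathfrak g)\to\mathcal V(\mathfrak p)$ by $\rho(a)=\pi_{\mathfrak p}a+(f|a)$. Then
$$\mathcal W=\{P\in\mathcal V(\mathfrak p):\rho\{a_\lambda P\}_z=0\text{ for all }a\in\mathfrak n\},\qquad (H-zK)_{lj}(\lambda)=\rho\{{w_j}_\lambda w_l\}_z .$$

For $y$ with values in $\mathfrak m^\perp$, let $P(y)$ denote the substitution $q_i\mapsto(y|q_i)$. We have $\mathfrak m^\perp=\mathfrak g^e\oplus[f,\mathfrak n]$. Fix a graded basis $\{v^j\}$ of $\mathfrak g^e$. By the gauge-fixing theorem of [DSKV1], the free generators $w_j$ can be chosen so that $w=\sum v^jw_j$ satisfies $P(w)=P$ for all $P\in\mathcal W$. In particular,
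$$w_j\Big(\sum_l v^ly_l\Big)=y_j\quad\text{identically in the }y_l.\tag{1}$$

Put
$$D=\partial+\operatorname{ad}(f+zs+w),\qquad \langle F\rangle=\big((F|v^j)\big)_{j=1}^r .$$
The next lemma is a form of the known description of $\mathcal W$ by reduction to the Slodowy slice (compare [Din]). We prove it in the generality we need.

**Lemma 1.** *Let $R$ be a differential $\mathcal W$-algebra and $z\in R$ with $\partial z=0$. For each $\xi\in R^r$ there is a unique $F\in\mathfrak g\otimes R$ with $\langle F\rangle=\xi$ and $DF\in\mathfrak g^e\otimes R$. It satisfies*
$$DF=\sum_j v^j\,\big((H-zK)\xi\big)_j .$$
*Hence $F\mapsto\langle F\rangle$ is a bijection $\ker D\to\ker(H-zK)$.*

*Proof.* For uniqueness, suppose $\langle F\rangle=0$, that is, $F\in[e,\mathfrak g]\otimes R$. If $F\ne0$, let $F_i$ be its lowest nonzero component. The component of $DF$ of degree $i-1$ is $[f,F_i]$. It vanishes because $\mathfrak g^e\cap[f,\mathfrak g]=0$. This contradicts $\mathfrak g^f\cap[e,\mathfrak g]=0$.

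For existence, let $\sigma:\mathcal V(\mathfrak g)\to\mathcal W$ be $\rho$ followed by evaluation at $w$. It is the identity on $\mathcal W$, and $\sigma(b)=(f+w|b)$ for $b\in\mathfrak g$. Hence, for $a,b\in\mathfrak g$ and $\varphi\in R$,
$$\sigma\{a_\partial b\}_{z\,\to}\,\varphi=(D(a\varphi)|b).\tag{2}$$
For $P\in\mathcal W$ and $Z\in\mathfrak g\otimes R$ put
$$dP(Z)=\sum_{i,n}\sigma\Big(\frac{\partial P}{\partial q_i^{(n)}}\Big)\partial^n(Z|q_i).$$
By (2), $dP(D(a\varphi))=\sigma\{a_\partial P\}_{z\,\to}\varphi$. This and (1) give
$$dP(DA)=0\quad(A\in\mathfrak n\otimes R),\qquad dw_j\Big(\sum_l v^ly_l\Big)=y_j.\tag{3}$$

Set
$$Y=\sum_{i,j,n}q_i\,(-\partial)^n\Big(\sigma\Big(\frac{\partial w_j}{\partial q_i^{(n)}}\Big)\xi_j\Big)\in\mathfrak p\otimes R .$$
The adjoint of the second identity in (3) gives $\langle Y\rangle=\xi$. The Master Formula and (2) give
$$\sum_j\sigma\{{w_j}_\partial b\}_{z\,\to}\,\xi_j=(DY|b),\qquad \big((H-zK)\xi\big)_l=dw_l(DY).$$
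The first expression vanishes for $b\in\mathfrak n$, by skew-symmetry and the definition of $\mathcal W$. So $DY\in\mathfrak m^\perp\otimes R$.

Using $\mathfrak m^\perp=\mathfrak g^e\oplus[f,\mathfrak n]$ and ascending induction on the degree, write $DY=Z+DA$ with $Z\in\mathfrak g^e\otimes R$ and $A\in\mathfrak n\otimes R$. Put $F=Y-A$. Then $\langle F\rangle=\xi$, since $(\mathfrak n|\mathfrak g^e)=0$, and $DF=Z$. By (3), the $l$-th coordinate of $Z$ is $dw_l(Z)=dw_l(DY)$, as required. ∎

## 3. From a horizontal section to a hierarchy

**Lemma 2.**

- (a) *$\mathfrak g^e$ and $f$ generate $\mathfrak g$.*
- (b) *$\mathfrak g^e$ and $\Lambda$ generate $\mathfrak g[z]$ as a Lie algebra over $\mathbb C$.*
- (c) *$\mathfrak g[z]=\sum_{k\geq0}(\operatorname{ad}\Lambda)^k\mathfrak g^e[z]$.*

*Proof.* Part (a) is $\mathfrak{sl}_2$-theory.

For (b), the subalgebra contains $[e,\Lambda]=2x$. It therefore contains the $(-1)$-eigencomponent $f$ of $\Lambda$, and hence $\mathfrak g$ and $zs$. Since $\mathfrak g$ is simple and $s\ne0$, it contains $z\mathfrak g$, and so all of $\mathfrak g[z]$.

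For (c), use descending induction on $i$. We have $\mathfrak g_i=\mathfrak g^e_i+[f,\mathfrak g_{i+1}]$, and for $y\in\mathfrak g_{i+1}$ we have $[f,y]=[\Lambda,y]-z[s,y]$ with $[s,y]\in\mathfrak g_{\geq i+1}$. ∎

We will use the commutation relations
$$[\partial_{j,n},D]=\partial_{j,n-1}\quad(n\ge1),\qquad[\partial_{j,0},D]=\operatorname{ad}v^j.\tag{4}$$

**Lemma 3.** *$H$ is injective on $\Bbbk^r$. If a chain has $K\xi_0=0$ and $\xi_0\neq0$, then the $H\xi_n$ are linearly independent over $\mathbb C$.*

*Proof.* Take $z=0$ and let $F\in\mathfrak g\otimes\Bbbk$ satisfy $DF=0$. We have $\partial_{j,n}F=0$ for large $n$. By (4) and descending induction, this holds for all $n$, and also $[v^j,F]=0$. Thus $\partial F=0$ and $[w,F]=0$, so $[f,F]=0$. Lemma 2(a) gives $F=0$. By Lemma 1, $H$ is injective.

It remains to show that the $\xi_n$ are independent. Take a relation $\sum_{n\le N}c_n\xi_n=0$ with $c_N\neq0$ and $N$ minimal. Then $N\ge1$. Applying $K$ gives $H\big(\sum_{n\ge1}c_n\xi_{n-1}\big)=0$. By injectivity this is a shorter relation, a contradiction. ∎

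**Lemma 4.** *Let $R$ be an étale extension, $S=R((z^{-1/m}))$, and $F\in\mathfrak g\otimes S$ with $DF=0$. Suppose that*
$$\operatorname{ad}F=CNC^{-1},\qquad C\in GL(\mathfrak g\otimes S),\quad N\in\operatorname{End}(\mathfrak g)((z^{-1/m})).$$
*Write $C^{-1}DC=\partial+B$ and put $g(z)=c_0\operatorname{tr}(NB)$. Then $\delta g(z)/\delta w=\langle F\rangle$. If $F\neq0$, there is a Lenard–Magri hierarchy over $R$.*

*Proof.* Since $[D,\operatorname{ad}F]=\operatorname{ad}(DF)=0$, we have $[B,N]=0$.

For $y\in R^r$ let $\delta=\sum(\partial^ny_j)\partial_{j,n}$, acting coefficientwise on $S$. It commutes with $\partial$, and $[\delta,D]=\operatorname{ad}\sum v^jy_j$. Conjugating by $C$ and putting $Y=C^{-1}\delta(C)$, we get
$$\delta B-\partial Y+[Y,B]=C^{-1}\Big(\operatorname{ad}\sum v^jy_j\Big)C .$$
Multiply by $c_0N$ and take the trace. The commutator term drops out because $[B,N]=0$. Hence
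$$\delta g(z)\equiv\sum_j y_j\,(F|v^j)\pmod{\partial S}.$$

Integrating by parts, every $z$-coefficient $\varphi$ of $\delta g(z)/\delta w_j-(F|v^j)$ satisfies $\varphi R\subset\partial R$. This forces $\varphi=0$, since for large $n$
$$0=\partial_{1,2n}\frac{\delta}{\delta w_1}\big(\varphi\,(w_1^{(n)})^2\big)=2(-1)^n\varphi .$$

Now let $F\ne0$. By Lemma 1, $\langle F\rangle$ is a nonzero element of $\ker(H-zK)$. Let $z^\mu$ be its leading power, and let $g_n$ be the coefficient of $z^{\mu-n}$ in $g(z)$. The gradients of the $g_n$ form a chain with $K\xi_0=0$ and $\xi_0\ne0$. Lemma 3 finishes the proof. ∎

## 4. Proof of Theorem A

We decompose the whole operator $D$ at $z=\infty$, rather than its constant part $\operatorname{ad}\Lambda$.

Let $\mathcal P=\bigcup R((z^{-1/m}))$, the union over all étale extensions $R$ and all $m\geq1$. It is a differential field, because inverting a series only requires inverting its leading coefficient. Let $\deg$ denote the highest exponent of $z$ in an element, vector or matrix. Note that $\deg\partial a\le\deg a$. We have
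$$\mathcal P=\Phi\oplus\mathcal O,\qquad \Phi=\bigoplus_{\mu\in\mathbb Q_{>0}}\Bbbk z^\mu,\qquad\mathcal O=\{a:\deg a\le0\}.$$

A *differential module* is a finite-dimensional $\mathcal P$-space $V$ with an additive operator $\nabla$ such that $\nabla(av)=(\partial a)v+a\nabla v$. Call it *bounded* if in some basis $\nabla=\partial+B$ with $B$ a matrix over $\mathcal O$. Direct sums and tensor products of bounded modules are bounded.

The next lemma is a version, with a parameter, of the Hukuhara–Turrittin–Levelt decomposition. The proof is the classical shearing and splitting argument [Lev, Was]. We include it to check that it stays inside $\mathcal P$.

**Lemma 5.**

- (a) *Every differential module is a finite direct sum $\bigoplus_{\varphi\in\Phi}V_\varphi$ of $\nabla$-stable subspaces with $(V_\varphi,\nabla-\varphi)$ bounded.*
- (b) *If $(V,\nabla-\varphi)$ and $(V',\nabla'-\psi)$ are bounded, with $\varphi\neq\psi$ in $\Phi$, then every linear map $M:V\to V'$ with $\nabla'M=M\nabla$ is zero.*

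*Proof.* (a) We may assume that $V$ is indecomposable, of dimension $n$. Subtract an element of $\Phi$ from $\nabla$ so that the trace of its matrix lies in $\mathcal O$. This then holds in every basis, since a base change $C$ alters the trace by $\partial(\det C)/\det C\in\mathcal O$. We claim that $V$ is now bounded.

The field $\mathcal P$ has characteristic zero and a nonzero derivation. By the cyclic vector lemma [vdPS, §2.1], there is a basis $v,\nabla v,\dots,\nabla^{n-1}v$. Write
$$\nabla^nv=\sum_{i=1}^na_i\nabla^{n-i}v,\qquad\mu=\max_i\frac{\deg a_i}{i}.$$
If $\mu\le0$ we are done, so suppose $\mu>0$. In the basis $z^{-i\mu}\nabla^iv$, $0\le i<n$,
$$\nabla=\partial+\varepsilon^{-p}A,\qquad A=A_0+A_1\varepsilon+\cdots,$$
where $\varepsilon=z^{-1/m}$ for a suitable $m$, and $p=m\mu$ is a positive integer.

The matrix $A_0$ is a companion matrix. It is not nilpotent, by the choice of $\mu$, and it has trace zero, by our normalization. So it has at least two distinct eigenvalues. After a base change in $GL_n(\Bbbk)$, we may assume that $A_0$ is block diagonal, with two blocks having disjoint spectra. Then $\operatorname{ad}A_0$ is invertible on block off-diagonal matrices.

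We solve $\varepsilon^p\partial C+AC=CB$, where
$$C=1+\sum_{i\ge1}C_i\varepsilon^i,\qquad B=A_0+\sum_{i\ge1}B_i\varepsilon^i,$$
with $C_i$ block off-diagonal and $B_i$ block diagonal. The coefficient of $\varepsilon^i$ expresses $[A_0,C_i]-B_i$ through the $A_l$ and the earlier $C_l$, $\partial C_l$, $B_l$. This determines $C_i$ and $B_i$. Their entries lie in any étale extension containing the entries of all the $A_l$ and of the inverse of $\operatorname{ad}A_0$ on off-diagonal blocks. Hence $C\in GL_n(\mathcal P)$, and $V$ decomposes. This is a contradiction.

(b) In suitable bases, $\partial M+B'M-MB=(\varphi-\psi)M$ with $B,B'$ over $\mathcal O$. If $M\ne0$, the left side has degree at most $\deg M$, while the right side has larger degree. ∎

The following lemma replaces the semisimplicity hypothesis.

**Lemma 6.** *For every admissible $s$, the module $(\mathfrak g\otimes\mathcal P,D)$ is not bounded.*

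*Proof.* Suppose $D=C(\partial+B)C^{-1}$ with $B$ over $\mathcal O$. Then
$$\deg D^na\le\deg C+\deg C^{-1}\qquad(a\in\mathfrak g,\ n\geq0).$$
The elements $D^na$ are polynomials in $z$. So their $\Bbbk$-span $U\subset\mathfrak g[z]\otimes\Bbbk$ is finite-dimensional. It contains $\mathfrak g$ and is $D$-stable.

For large $n$, the derivation $\partial_{j,n}$ kills a basis of $U$, and hence preserves $U$. By (4) and descending induction, $U$ is stable under every $\partial_{j,n}$ and under every $\operatorname{ad}v^j$. It is therefore stable under
$$\partial=\sum w_j^{(n+1)}\partial_{j,n}\qquad\text{and}\qquad\operatorname{ad}\Lambda=D-\partial-\sum w_j\operatorname{ad}v^j .$$
By Lemma 2(b), $U$ is stable under $\operatorname{ad}\mathfrak g[z]$. Thus it contains $[\mathfrak g[z],\mathfrak g]=\mathfrak g[z]$, which contradicts the degree bound. ∎

*Proof of Theorem A.* Write $\mathfrak g\otimes\mathcal P=\bigoplus V_\varphi$ as in Lemma 5(a). The operator $D$ is a derivation of the Lie bracket. So the bracket $V_\varphi\otimes V_\psi\to\mathfrak g\otimes\mathcal P$, followed by any of the projections, is a morphism of differential modules. Lemma 5(b) gives
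$$[V_\varphi,V_\psi]\subset V_{\varphi+\psi}.$$

By Lemma 6, $V_{\varphi_0}\ne0$ for some $\varphi_0\neq0$. Choose a $\mathbb Q$-linear map $\chi:\Phi\to\mathbb Q$ with $\chi(\varphi_0)=1$. The operator acting on each $V_\varphi$ by the scalar $\chi(\varphi)$ is a nonzero $\mathcal P$-linear derivation of $\mathfrak g\otimes\mathcal P$, and it commutes with $D$.

This derivation is inner, so it equals $\operatorname{ad}F$ with $F\neq0$ and $DF=0$. By construction, $\operatorname{ad}F=CNC^{-1}$ with $N$ a rational diagonal matrix. The finitely many entries of $F$, $C$ and $C^{-1}$ lie in a single ring $R((z^{-1/m}))$. Lemma 4 gives a Lenard–Magri hierarchy over $R$. ∎

## 5. Proof of Theorem B

Grade $\mathcal W$ by polynomial degree, with every $w_j^{(n)}$ of degree one. For a series $F$, let $F^{[k]}$ be its part of degree $k$, taken coefficientwise. Put $T=\operatorname{ad}\Lambda$. The equation $DF=0$ becomes
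$$TF^{[0]}=0,\qquad(\partial+T)F^{[k]}=[F^{[k-1]},w]\quad(k\ge1).\tag{5}$$

We use two observations.

**(I)** A nonzero element of $\mathbb C[\partial]$ acts injectively on differential polynomials of degree $k\geq1$. To see this, look at the terms with the largest total number of derivatives.

**(II)** On a space where $T^N=0$, the operator $Q=\sum_{i<N}(-T)^i\partial^{N-1-i}$ satisfies $Q(\partial+T)=\partial^N$. Suppose that in such a space
$$(\partial+T)Y=\sum_j b_jw_j,$$
with $Y$ of degree one and the $b_j$ of degree zero. Then all $b_j=0$. Indeed,
$$\partial^NY=\sum_{j}\sum_{i<N}(-T)^ib_j\,w_j^{(N-1-i)},$$
and the coefficient of $w_j^{(N-1)}$ is zero on the left and $b_j$ on the right.

### Part (1)

Let $(\xi_n)$ be a chain over $\mathcal W$, and put $\xi=\sum_{n\geq0}\xi_nz^{-n}$. Then $(H-zK)\xi=-zK\xi_0$. By Lemma 1 there is $F\in\mathfrak g\otimes\mathcal W((z^{-1}))$ with $\langle F\rangle=\xi$ and $DF\in\mathfrak g\otimes z\mathcal W$.

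Let $\bar F$ be the image of $F$ in
$$\mathfrak g\otimes\big(\mathcal W((z^{-1}))/z\mathcal W[z]\big).$$
The operators $\partial$, $T$ and $\operatorname{ad}w$ act on this quotient. There $\bar F$ satisfies (5), and $T^N=0$ for some $N$.

By (5) and (II), the element $\bar F^{[0]}\in\mathfrak g((z^{-1}))/z\mathfrak g[z]$ is killed by $\Lambda$ and by all the $v^j$. By Lemma 2(b) it is killed by $\mathfrak g$, so it is zero.

If $\bar F^{[k-1]}=0$, then (5) gives $\partial^N\bar F^{[k]}=Q(\partial+T)\bar F^{[k]}=0$, so $\bar F^{[k]}=0$ by (I). Hence $\bar F=0$. Therefore $\xi\in z\mathcal W[z]^r$, which means $\xi=0$. ∎

### Part (2)

By Lemma 1 we may study $\ker D\subset\mathfrak g\otimes\mathcal W((z^{-1}))$. Consider the Fitting decomposition
$$\mathfrak g((z^{-1}))=\mathfrak h\oplus\mathfrak h',\qquad\mathfrak h=\ker T^{\dim\mathfrak g},\quad\mathfrak h'=\operatorname{im}T^{\dim\mathfrak g},$$
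with projection $\pi$ onto $\mathfrak h$. We show that $F\mapsto F^{[0]}$ is an isomorphism $\ker D\to Z(\mathfrak h)$.

*The image lies in $Z(\mathfrak h)$.* Let $a=F^{[0]}$. Since $Ta=0$, we have $a\in\mathfrak h$, and $\operatorname{ad}a$ commutes with $T$ and $\pi$. By (5),
$$(\partial+T)\pi F^{[1]}=\sum_j[a,\pi v^j]\,w_j .$$
So $[a,\pi v^j]=0$ by (II). By Lemma 2(c), the elements $T^k\pi v^j$ span $\mathfrak h$ over $\mathbb C((z^{-1}))$. Hence $a\in Z(\mathfrak h)$.

*Injectivity.* Suppose $F\neq0$ and $F^{[0]}=0$. The lowest nonzero component $F^{[k]}$ satisfies $(\partial+T)F^{[k]}=0$. By the Cayley–Hamilton theorem, $p(z,\partial)F^{[k]}=0$, where $p(z,\lambda)=\det(\lambda+T)$ is a nonzero polynomial. The leading coefficient in $z$ of this identity contradicts (I).

*Surjectivity.* This is the Drinfeld–Sokolov recursion. Let $s\in\mathfrak g_\nu$. Extend the $\operatorname{ad}x$-grading by giving $z$ degree $-\nu-1$. Then $T$ is homogeneous of degree $-1$, so $\mathfrak h$ and $\mathfrak h'$ are graded, and $T:\mathfrak h'_{i+1}\to\mathfrak h'_i$ is bijective. We solve
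$$e^{\operatorname{ad}U}(\partial+\Lambda+w)=\partial+\Lambda+h\tag{6}$$
with $U=\sum_{i\ge1}U_i$, $U_i\in\mathfrak h'_i\otimes\mathcal W$, and $h=\sum_{i\ge0}h_i$, $h_i\in\mathfrak h_i\otimes\mathcal W$, where $i\in\frac12\mathbb Z$.

The degree $i$ part of (6) expresses $h_i+TU_{i+1}$ through terms already found. So there is a unique solution, and it vanishes at $w=0$.

For $a\in Z(\mathfrak h)$ we have $[\partial+\Lambda+h,a]=0$. Hence $F=e^{-\operatorname{ad}U}a$ lies in $\ker D$ and has $F^{[0]}=a$.

*Conclusion.* We have shown that every $F\in\ker D$ has the form $e^{-\operatorname{ad}U}a$. Apply Lemma 4 with $R=\mathcal W$, $C=e^{-\operatorname{ad}U}$ and $N=\operatorname{ad}a$. It shows that $\langle F\rangle$ is a gradient, and that $a\neq0$ gives a polynomial hierarchy.

For $t\neq0$, the element $f+t^{\nu+1}s$ is conjugate to $t(f+s)$. So $\Lambda$ is nilpotent exactly when $f+s$ is. In that case part (1) excludes a polynomial hierarchy. Otherwise $\mathfrak h$ is the centralizer of the nonzero semisimple part of $\Lambda$, so $Z(\mathfrak h)\neq0$. ∎

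## 6. The seven classes

**Lemma 7.** *If $d\notin\mathbb Z$, every homogeneous admissible $s$ lies in $\mathfrak g_d$ or $\mathfrak g_{d-1/2}$.*

A related statement is checked case by case in [DSJKV2]. Here is a uniform argument.

*Proof.* Suppose $s\in\mathfrak g_j$ with $j\le d-1$. Then $[s,\mathfrak g_{d-j}]=0$, so invariance of the form gives $[s,\mathfrak g_{-d}]=0$.

Write $\mathfrak g=\mathfrak a\oplus\mathfrak b$ for the sums of the components of integer and of non-integer degree. This is a $\mathbb Z/2$-grading, so $\mathfrak a$ acts completely reducibly on $\mathfrak b$. Let $M\subset\mathfrak b$ be the $\mathfrak a$-submodule generated by $\mathfrak g_{-d}$. By the Poincaré–Birkhoff–Witt theorem, $M=U(\mathfrak a_{\ge1})\mathfrak g_{-d}$. Hence $[s,M]=0$.

Since $e\in\mathfrak a$, the module $M$ contains $\mathfrak g_d$. So the submodule $M'=M^\perp\cap\mathfrak b$ has no component of degree $-d$. The module $M\cap M'$ is a quotient of $M$, so it is generated by its component of degree $-d$. It is therefore zero, and $\mathfrak b=M\oplus M'$.

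Moreover $([M,M']|\mathfrak a)=0$, so $[M,M']=0$. It follows that $M+[M,M]$ is a nonzero ideal, and hence equals $\mathfrak g$. Thus $s$ is central, a contradiction. ∎

*Proof of the Corollary.* We use three published facts.

1. If $d\notin\mathbb Z$, then $f+s$ is nilpotent for all $s\in\mathfrak g_d$ [EKV, Theorem 1.1].
2. The classes $(*)$ have $d\notin\mathbb Z$. For them, $f+s$ is nilpotent whenever $s\in\mathfrak g_{d-1/2}$ has $\omega$-coisotropic centralizer in $\mathfrak g_{1/2}$ [DSJKV1, §2.3].
3. Every other class has a homogeneous admissible $s$ with $f+s$ not nilpotent [DSJKV1, §2].

The centralizer in $\mathfrak g_{1/2}$ of an admissible $s$ contains $\mathfrak l^{\perp\omega}$, so it is coisotropic. By Lemma 7 and facts 1 and 2, for $f$ in $(*)$ the element $f+s$ is nilpotent for every homogeneous admissible $s$. Theorem B and fact 3 now give both directions. ∎

**Example: $\tilde A_1$ in $G_2$.** Here the extension in Theorem A can be made explicit. Let $\alpha$ and $\beta$ be the long and short simple roots. Take $f=e_{-\alpha-2\beta}$ and $s=e_{2\alpha+3\beta}\in\mathfrak g_{3/2}$. Then $\mathfrak g^e$ has basis
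$$e_{-\alpha},\quad h_\alpha,\quad e_\alpha,\quad e_{\alpha+2\beta},\quad e_{\alpha+3\beta},\quad e_{2\alpha+3\beta}.$$
Let $J$ be the coefficient of $e_{-\alpha}$ in $w$. Put $u=J^{1/6}$ and $R=\mathcal W[u^{\pm1}]$.

The roots $\gamma_1=2\alpha+3\beta$ and $\gamma_2=-\alpha-2\beta$ form a base, with highest root $2\gamma_1+3\gamma_2=\alpha$. By Kostant's theorem on cyclic elements [Kos], $\Lambda_1=f+zs+e_{-\alpha}$ is regular semisimple.

Grade $\mathfrak g$ by the coefficient of $\alpha$, and give $z$ degree $-3$. Conjugate $D$ by the torus element that multiplies $f$ and $s$ by $u$, and hence $e_{-\alpha}$ by $u^{-5}$. The result is
$$\partial+\operatorname{ad}\big(u\Lambda_1+\text{terms of degree}\ge0\big),$$
with $\Lambda_1$ of degree $-1$. The recursion (6) now runs over $R$, since it only requires division by $u$.

Choose $a$ of degree $1$ in the centralizer of $\Lambda_1$ with $(a|\Lambda_1)=1$. Lemma 4 gives $g(z)=u+O(z^{-1})$. So there is a Lenard–Magri hierarchy over $\mathcal W[J^{\pm1/6}]$ starting with $\int g_0=\int J^{1/6}$. By the Corollary, there is none over $\mathcal W$.

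## 7. Proof of Theorem C

In this section $\{\cdot_\lambda\cdot\}$ denotes the bracket $H$. The Lie algebra $\mathfrak g^\natural$ is reductive. For the classes $(*)$, in the order listed, its type is $A_1$, $A_1$, $C_4$, $B_2$, $B_2$, $A_1$, $A_1$ [Car, §13.1].

**Two currents.** For $y\in\mathfrak g^\natural$ and $z=0$ we have $D(y\varphi)=y\,\partial\varphi+[w,y]\varphi$, which takes values in $\mathfrak g^e$. Lemma 1 therefore gives
$$\{(w|y)_\lambda(w|\tilde y)\}=(w|[y,\tilde y])+(y|\tilde y)\lambda\qquad(y,\tilde y\in\mathfrak g^\natural).$$
Since $\mathfrak g^\natural$ is reductive and not abelian, it contains $y_1,y_2$ with $[y_1,y_2]=y_2\neq0$. Put $a=(w|y_1)$, $b=(w|y_2)$ and $c=(y_1|y_1)$. Then $a$ and $b$ are independent linear combinations of the $w_j$, and
$$\{a_\lambda a\}=c\lambda,\qquad\{a_\lambda b\}=b,\qquad\{b_\lambda b\}=0 .$$

**The second bracket.** Define $K'$ by
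$$\{p_\lambda q\}'=\{a_{\lambda+\partial}q\}_\to\{p_\lambda b\}-\{b_{\lambda+\partial}q\}_\to\{p_\lambda a\}.\tag{7}$$
This is modelled on the twist by the Jordanian $r$-matrix $y_1\wedge y_2$, and on the $P\Omega$-structures of Magri and Morosi [MM].

We use the Dirac reduction theorem of [DSKV3]. It states that if elements $\theta_i$ of a PVA have an invertible operator matrix $C_{ij}(\lambda)=\{{\theta_j}_\lambda\theta_i\}$, then
$$\{p_\lambda q\}-\sum_{i,j}\{{\theta_j}_{\lambda+\partial}q\}_\to(C^{-1})_{ji}(\lambda+\partial)\{p_\lambda\theta_i\}$$
induces a PVA bracket on the quotient by the differential ideal generated by the $\theta_i$.

Tensor $\mathcal W$ with the affine PVA on generators $\tilde a,\tilde b$ with
$$\{\tilde a_\lambda\tilde a\}=-c\lambda,\qquad\{\tilde a_\lambda\tilde b\}=\tilde b,\qquad\{\tilde b_\lambda\tilde b\}=0,$$
and invert $b+\tilde b$. For $t\in\mathbb C^\times$ take $\theta_1=a+\tilde a$ and $\theta_2=b+\tilde b-t$. Then
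$$C=(b+\tilde b)\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The quotient is $\mathcal W$, and the reduced bracket is $H-t^{-1}K'$.

Thus $H-t^{-1}K'$ is a PVA structure for all $t\ne0$. The PVA axioms are polynomial in $t^{-1}$, so $K'$ is a PVA structure compatible with $H$. It is local and polynomial by (7).

**The hierarchy.** For $n\geq0$ put
$$g_n=a\,b^nb'+\frac{cn}{2}\,b^{n-1}(b')^2\in\mathcal W .$$
Its variational derivatives are
$$P_n=\frac{\delta g_n}{\delta a}=b^nb',\qquad Q_n=\frac{\delta g_n}{\delta b}=-b^na'-cn\,b^{n-1}b''-c\binom n2b^{n-2}(b')^2 .$$
For every $q\in\mathcal W$,
$$\{{g_n}_\lambda q\}\big|_{\lambda=0}=\{a_\partial q\}_\to P_n+\{b_\partial q\}_\to Q_n .$$
In particular,
$$\{{g_n}_\lambda b\}\big|_{\lambda=0}=bP_n=P_{n+1},\qquad\{{g_n}_\lambda a\}\big|_{\lambda=0}=c\,\partial P_n-bQ_n=-Q_{n+1}.$$
Substituting these in (7) gives the bi-Hamiltonian equations
$$\frac{dq}{dt_n}=\{{g_n}_\lambda q\}'\big|_{\lambda=0}=\{{g_{n+1}}_\lambda q\}\big|_{\lambda=0}\qquad(q\in\mathcal W,\ n\ge0).$$

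By Magri's lemma, applied to the pair $(K',H)$, the $\int g_n$ are in involution for both brackets. The $H$-flow of $\int g_n$ sends $b$ to $b^{n+1}b'$. So these flows are nonlinear and linearly independent, and $K'$ is not proportional to $H$. ∎
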